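\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{Ideal norms and three generators:\\ a short proof of Marseglia's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Marseglia characterizes the subrings of number fields whose ideals need at most $3$ generators, by means of the inequality $N(IJ)\geq N(I)N(J)$. We give a short and elementary proof. It needs no extension of the residue field, no multiplicity theory and no classification of algebras.
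\end{abstract}

\section{Introduction}
Let $R$ be a \emph{number ring}, meaning a subring of a number field, and let $\tilde R$ be its normalization. A non-zero $R$-ideal $I$ has a finite \emph{norm} $N(I)=[R:I]$. The norm is multiplicative if $R=\tilde R$, but not in general: the ideal $I=3\Z[i]$ of $\Z[3i]$ has norm $3$, while its square has norm $27$. A commutative ring is called \emph{super-multiplicative} if
\[N(IJ)\geq N(I)N(J)\]
for all ideals $I$ and $J$ whose product has finite index. Quadratic and cubic orders have this property, and some quartic orders do not. The explanation is the following theorem of Marseglia, which we prove again here.

\begin{theorem}[{\cite[Theorem 1.1]{Mar}}]
\label{thm:main}
For a number ring $R$, these two conditions are equivalent:
\begin{enumerate}[label=\upshape(\roman*), leftmargin=*, widest=iii]
\item each $R$-ideal is generated by $3$ elements;
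\item each ring $R'$ with $R\subseteq R'\subseteq\tilde R$ is super-multiplicative.
\end{enumerate}
\end{theorem}

As in \cite{Mar}, both implications are obtained in a stronger form. Since $[\tilde R:R]$ is finite, the next two statements together give Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:first}
Let $R$ be a one-dimensional Noetherian domain all of whose ideals are generated by $3$ elements. Then $R$ is super-multiplicative, and so is each domain $R'\supseteq R$ such that $cR'\subseteq R$ for some non-zero $c\in R$.
\end{theorem}

\begin{theorem}
\label{thm:second}
Let $R$ be a number ring. If $R+\m\tilde R$ is super-multiplicative for each maximal $R$-ideal $\m$, then all $R$-ideals are generated by $3$ elements.
\end{theorem}

Section~\ref{sec:prelim} lists the standard facts that we use.

In Section~\ref{sec:first} we deduce Theorem~\ref{thm:first} from a local identity $IJ=xJ+yI$. This is a condensed form of the argument in \cite[Section 4]{Mar}.

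Section~\ref{sec:second} contains the proof of Theorem~\ref{thm:second}, and the main simplification. Like Marseglia, we put $k=R/\m$ and show that
\begin{equation}
\label{eq:plan}
\dim_k I/\m I\ \leq\ \dim_k \tilde R/\m\tilde R\ \leq\ 3.
\end{equation}
In \cite{Mar} the first inequality is proved by localizing and finding one element of $\m$ that generates $\m\tilde R$. Such an element need not exist when $k$ is small. The proof therefore counts coverings of a vector space by subspaces, builds an extension of $R$ with a larger residue field, determines its normalization, and descends. One can instead appeal to multiplicity theory, which bounds the number of generators of an ideal by the multiplicity of the local ring \cite[Chapter 3, Theorem 1.1]{Sally}; see also \cite{Greither,Clark,MarType}. We do neither. We filter $\tilde R$ by ideals and use a different element of $\m$ at each step of the filtration. This works directly in $R$, whatever the size of $k$.

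The second inequality is derived in \cite{Mar} from Lenstra's classification of the algebras of dimension at least $4$ in which $1,x,y,xy$ are always linearly dependent (compare \cite{MMR}). We keep only the opening observation of that classification, and finish by applying it to a generator of one principal ideal. Since both steps are global, we also do not need to show that super-multiplicativity passes to localizations.

\section{Preliminaries}
\label{sec:prelim}
Rings and algebras are commutative and have a unit element. Besides Nakayama's Lemma and the Chinese Remainder Theorem, we use the following textbook facts.

A number ring $R$ is Noetherian, its non-zero ideals have finite index, and it has finite index in $\tilde R$. If $R$ is not a field, then it has dimension $1$ and $\tilde R$ is a Dedekind domain. In particular each non-zero $\tilde R$-ideal is invertible, and in the quotient of $\tilde R$ by such an ideal all ideals are principal. A general reference is \cite{Ste}. Theorems~\ref{thm:main} and~\ref{thm:second} are trivial for fields, so from now on our number rings are not fields.

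A module $M$ of finite cardinality over a ring $R$ is the product of its localizations at the maximal ideals, almost all of which are zero \cite[Theorem 2.13]{Eis}:
\begin{equation}
\label{eq:product}
M\simeq\prod_\m M_\m .
\end{equation}

The lemma below is a special case of Forster's theorem \cite{Forster}, and also of \cite[Lemma 4.5]{Mar}. We recall the usual argument.

\begin{lemma}
\label{lem:global}
Let $I$ be an ideal of a number ring $R$. If $\dim_{R/\m}I/\m I\leq 3$ for each maximal ideal $\m$, then $I$ is generated by $3$ elements.
\end{lemma}
\begin{proof}
We may assume $0\neq I\neq R$. Only finitely many maximal ideals $\m$ contain $I$, and $\m I\neq I$ for each of them. By the Chinese Remainder Theorem some $x\in I$ lies in none of these $\m I$. Then $x\neq0$, so $M=I/xR$ is finite. Each $M_\m$ is generated by $2$ elements: this follows from Nakayama's Lemma if $I\subseteq\m$, and from $I_\m=R_\m$ otherwise. By \eqref{eq:product} there are $y,z\in I$ whose images generate every $M_\m$. Hence $I=(x,y,z)$.
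\end{proof}

\section{Proof of Theorem \ref{thm:first}}
\label{sec:first}
We first show that locally a product of two ideals has a special shape, and then we compare indices. The lemma is a reformulation of \cite[Lemma 4.9]{Mar}, and the comparison is that of \cite[Proposition 4.10]{Mar}.

\begin{lemma}
\label{lem:joint}
Let $R$ be a local domain with maximal ideal $\m$, and let $I,J$ be non-zero ideals whose product is generated by $3$ elements. Then $IJ=xJ+yI$ for some non-zero $x\in I$ and some $y\in J$.
\end{lemma}
\begin{proof}
The vector space $W=IJ/\m IJ$ has dimension at most $3$. It is the sum of the images $W_y$ of the ideals $yI$, for $y\in J$. By Nakayama's Lemma it is enough to find $x\neq 0$ and $y$ such that $xJ$ maps onto $W/W_y$.

If some $W_y$ has codimension at most $1$, then $W/W_y$ is spanned by a single product $xy'$ with $0\neq x\in I$ and $y'\in J$, and we are done. Otherwise $W$ has dimension $3$ and is a direct sum of three lines $W_{y_1}$, $W_{y_2}$ and $W_y$. A group is not the union of two proper subgroups, so some $x\in I$ lies outside the kernels of both multiplication maps $I\to W_{y_1}$ and $I\to W_{y_2}$. Then $xy_1$ and $xy_2$ span $W/W_y$.
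\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Let $I,J$ be $R$-ideals with $N(IJ)$ finite. They are non-zero because $R$ is infinite. By \eqref{eq:product} it suffices to prove the inequality after localizing at each maximal ideal containing $IJ$. So we may assume that $R$ is local with finite residue field. As $R$ is a one-dimensional Noetherian domain, all its non-zero ideals then have finite index.

Take $x$ and $y$ as in Lemma~\ref{lem:joint}. Multiplication by $y$ maps $I/xR$ onto $IJ/xJ$, and multiplication by $x$ identifies $R/J$ with $xR/xJ$. Therefore
\[
N(IJ)=\frac{[R:xJ]}{[IJ:xJ]}\geq\frac{[R:xR]\,[xR:xJ]}{[I:xR]}=N(I)N(J).
\]

Now let $R'$ and $c$ be as in the statement. An $R'$-ideal $H$ is isomorphic as an $R$-module to the $R$-ideal $cH$, so it is generated by $3$ elements, even over $R$. In particular $R'$ is finite over $R$, hence Noetherian of dimension $1$, and the first part applies to it.
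\end{proof}

\begin{remark}
In \cite[Theorem 1.2]{Mar} the condition on $R'$ is that $R'/R$ has finite exponent $n$. The proof there takes $R'$ to be a domain and $n$ to be non-zero in $R$, which is our case $c=n$. Both conventions are automatic for number rings, and neither can be dropped in general. In the extension $\Z\times\F_2$ of $\Z$, the ideal $\Z\times 0$ has norm $2$ and equals its square. In the extension $\F_2+t\F_{16}[t]$ of $\F_2[t]$, with $\F_{16}=\F_2(\alpha)$, the ideals $(t,\alpha t)$ and $(t,\alpha^2t)$ have norm $8$ and their product has norm $32$.
\end{remark}

\section{Proof of Theorem \ref{thm:second}}
\label{sec:second}
We prove the two inequalities of \eqref{eq:plan} in turn. The first one, which is \cite[Theorem 5.5]{Mar} for local rings, is the case $J=\m$ of the following proposition. The proof is in the spirit of the familiar computation of colengths on a curve singularity from sets of values; see for instance \cite{GH}.

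\begin{proposition}
\label{prop:index}
For non-zero ideals $I$ and $J$ of a number ring $R$ we have
\[[I:IJ]\leq[\tilde R:J\tilde R].\]
\end{proposition}
\begin{proof}
Put $c=[\tilde R:I]$, so that $c\tilde R\subseteq I$. Choose a chain of $\tilde R$-ideals
\[\tilde R=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_n=c\tilde R\]
whose successive quotients are simple $\tilde R$-modules. Since $J\tilde R$ is invertible we have $JF_i\neq JF_{i+1}$, so there is $a_i\in J$ with $a_iF_i\not\subseteq JF_{i+1}$. Multiplication by $a_i$ is then a non-zero $\tilde R$-linear map $F_i/F_{i+1}\to JF_i/JF_{i+1}$. It is injective because its source is simple. As $a_iI\subseteq IJ$, it restricts to an injection
\[
\frac{I\cap F_i}{I\cap F_{i+1}}\hookrightarrow\frac{IJ\cap JF_i}{IJ\cap JF_{i+1}}.
\]
Multiplying the orders of these groups over all $i$ gives $[I:c\tilde R]\leq[IJ:cJ\tilde R]$. Hence
\[
[I:IJ]=\frac{[I:cJ\tilde R]}{[IJ:cJ\tilde R]}\leq\frac{[I:cJ\tilde R]}{[I:c\tilde R]}=[c\tilde R:cJ\tilde R]=[\tilde R:J\tilde R].\qedhere
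\]
\end{proof}

The next lemma takes the place of Lenstra's classification \cite[Theorem 5.7]{Mar}. The observation \eqref{eq:scalar} comes from his proof.

\begin{lemma}
\label{lem:algebra}
Let $A$ be an algebra of dimension at least $4$ over a field $k$. If all ideals of $A$ are principal, then $1,x,y,xy$ are linearly independent for some $x,y\in A$.
\end{lemma}
\begin{proof}
Suppose not. We claim that for each $x\in A$ there is $\lambda\in k$ with
\begin{equation}
\label{eq:scalar}
(x-\lambda)A\subseteq k+kx.
\end{equation}
This is clear for $x\in k$, so let $x\notin k$ and put $L=k+kx$. For each $y\notin L$ our assumption gives a unique $\lambda_y\in k$ with $xy\equiv\lambda_yy \pmod L$. If $y$ and $y'$ are independent modulo $L$, then expanding $x(y+y')$ shows that $\lambda_y=\lambda_{y+y'}=\lambda_{y'}$. If they are dependent modulo $L$, we get $\lambda_y=\lambda_{y'}$ by comparing both with an element outside $L+ky$, which exists since $\dim_kA\geq4$. So $\lambda_y$ is a constant $\lambda$. The elements outside $L$ span $A$, and \eqref{eq:scalar} follows.

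Now pick a $3$-dimensional subspace $W$ containing $1$. The sum of all the ideals contained in $W$ is a principal ideal $zA\subseteq W$. For $x\in W$ the inclusion \eqref{eq:scalar} gives $x-\lambda\in zA$, so $W=k+zA$. For $x=z$ the scalar $\lambda$ then lies in the proper ideal $zA$, so it is $0$, and \eqref{eq:scalar} reads $zA\subseteq k+kz$. Thus $W\subseteq k+kz$, which is absurd.
\end{proof}

It remains to turn $x$ and $y$ into a pair of ideals, which we do as in \cite[Proposition 5.8]{Mar}.

\begin{proof}[Proof of Theorem \ref{thm:second}]
Let $\m$ be a maximal $R$-ideal, and put
\[k=R/\m,\qquad q=\#k,\qquad A=\tilde R/\m\tilde R,\qquad S=R+\m\tilde R.\]
Suppose that $\dim_kA\geq4$. All ideals of $A$ are principal, so by Lemma~\ref{lem:algebra} there are $x,y\in\tilde R$ such that $1,x,y,xy$ have independent images in $A$. The $S$-modules
\[S,\qquad I=S+xS,\qquad J=S+yS,\qquad IJ=S+xS+yS+xyS\]
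lie between $\m\tilde R$ and $\tilde R$, and their images in $A$ have dimensions $1$, $2$, $2$ and $4$. So $[I:S]=[J:S]=q$ and $[IJ:S]=q^3$. Take a non-zero $c\in\m$ and put $n=[S:cS]$. Then $cI$ and $cJ$ are ideals of $S$, and the norm of $S$ satisfies
\[N(cI\cdot cJ)=\frac{n^2}{q^3}<\frac nq\cdot\frac nq=N(cI)N(cJ),\]
against the hypothesis on $S$.

Hence $\dim_kA\leq3$. Proposition~\ref{prop:index} now gives $[H:\m H]\leq\#A\leq q^3$ for each non-zero $R$-ideal $H$, that is, $\dim_kH/\m H\leq 3$. Since $\m$ was arbitrary, $H$ is generated by $3$ elements by Lemma~\ref{lem:global}.
\end{proof}

\end{document}
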